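\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,parskip}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}

\title{How Much Must Be Concealed?\\ Sharp Bounds for Identification Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A researcher discloses statistics of a state distribution to a decision maker who maximizes his worst-case payoff over the identified set. \citet{R26} shows that concealing one dimension is as effective as concealing any number in two cases: when all actions have the same worst-case payoff, and when payoffs have the expected utility form and the admissible set is compact and convex. We give the optimal bounds outside these cases. With $k$ actions, the number of dimensions that may have to be concealed becomes $k-1$ without expected utility, $k$ without convexity, and two without compactness. We find this number for all eight combinations of the three hypotheses. The bound $k-1$ rests on the Borsuk--Ulam theorem and also holds under minimax regret. When worst-case payoffs differ by at most $\Gamma$, concealing $d\le k$ dimensions makes any action $\varepsilon$-optimal for every $\varepsilon>(k/d)\Gamma$, and the factor $k/d$ is best possible.
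\end{abstract}

\section{Introduction}

A researcher who cannot falsify her data can still choose which statistics to report. A cautious decision maker assumes the worst about whatever is left out, so omissions can change what he does. How much does the researcher have to leave out?

\citet{R26} introduces a model of this problem and proves two theorems in which the answer is a single dimension of the data. His Theorem 1 says that every action is implementable under every true distribution exactly when all actions have the same worst-case payoff, and that one concealed dimension then suffices. His Theorem 2 characterizes the implementable actions, and shows that one dimension again suffices, under three hypotheses: expected utility, and compactness and convexity of the set of admissible distributions.

Natural problems fall outside both theorems. Treatment costs or mandatory disclosures break the equality of worst-case payoffs. Unknown assignment probabilities or a regret criterion break expected utility. Independence restrictions break convexity, and strict overlap breaks compactness. This paper has three sets of results.

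First, we prove a sharp quantitative form of the manipulability theorem. If the worst-case payoffs of $k$ actions and their mixtures differ by at most $\Gamma$, then the tolerance needed to implement every action with $d\le k$ concealed dimensions is at most $(k/d)\Gamma$, and no smaller factor works (Theorem \ref{t:manip}). For finitely many actions, Rosenthal's theorem is the case $\Gamma=0$, $d=1$.

Second, we ask how much must be concealed when the disclosure rule is fixed before the true distribution is known. We give exact formulas for expected utility environments with unrestricted distributions and for pure actions in treatment-effects models (Propositions \ref{p:fixed} and \ref{p:te}). One dimension is usually not enough.

Third, we remove the hypotheses of the implementation theorem. We characterize approximate implementability in every environment and exact implementability in every compact one (Theorem \ref{t:char}). Our main result, Theorem \ref{t:main}, gives the exact number of dimensions that may have to be concealed under each subset of the three hypotheses. Compactness alone gives $k$. Convexity saves exactly one more dimension, for a topological reason. In particular, for binary decisions the one-dimension theorem holds for arbitrary continuous payoffs. With three actions it can fail.

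\paragraph*{Roadmap}
Section \ref{s:ex} gives an example, Section \ref{s:model} the model, and Section \ref{s:lit} the related work. Sections \ref{s:manip}--\ref{s:non} state the results and Section \ref{s:disc} discusses their limits. Appendices \ref{a:manip}--\ref{a:non} contain the proofs, and Appendix \ref{a:regret} treats minimax regret.

\section{Motivating Example}\label{s:ex}

An observational study records a binary outcome $Y$ and an unconfounded treatment $T\in\{1,2,3\}$. The policymaker knows that each treatment was assigned with probability at least $0.1$, and he values treatment $a$ at $\mathbb{E}[Y\mid T=a]$. Table \ref{tab:ex} shows the true distribution. Only treatment 1 works, but the researcher wants the population split evenly among the three.

\begin{table}[h]
\centering
\caption{True distribution $\mu(Y,T)$}\label{tab:ex}
\begin{tabular}{c|ccc}
 & $T=1$ & $T=2$ & $T=3$\\ \hline
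$Y=0$ & 0 & 0.1 & 0.1\\
$Y=1$ & 0.8 & 0 & 0
\end{tabular}
\end{table}

Suppose that she must report the score $8\mu(0,a)+\mu(1,a)$ of each arm $a$. All three scores equal $0.8$. The distributions consistent with them form a triangle,
\[
\nu(1,a)=0.8\lambda_a,\qquad \nu(0,a)=0.1(1-\lambda_a),\qquad \lambda\in\Delta(\{1,2,3\}),
\]
with $\mu$ at a vertex. Treatment $a$ pays $8\lambda_a/(1+7\lambda_a)$, which is strictly concave in $\lambda_a$. The even split therefore pays $1/3$ at the vertices and more elsewhere. Every other split pays less than $1/3$ at some vertex. If the researcher reports nothing else, she obtains the even split while concealing two dimensions.

She cannot conceal less. Any further information reduces the triangle to a segment or a point, which contains $\mu$ and omits some vertex $b$. By concavity, worst cases lie at the endpoints. At each endpoint, either the even split pays more than $1/3$, or the endpoint is a vertex other than $b$. So moving a little weight from treatment $b$ to each of the other two strictly raises the policymaker's guarantee. Proposition \ref{p:mandate} shows that no such example exists with two treatments.

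\section{Model}\label{s:model}

We use the model of \citet{R26}. We write $\conv$ and $\aff$ for convex and affine hulls, $e_i$ for unit vectors, $\mathbf 1$ for the vector of ones, and $\delta_\omega$ for the point mass at $\omega$.

\paragraph{States, actions, and beliefs}
An \emph{environment} $(\Omega,\PP,A,U)$ consists of a finite state space $\Omega$, a non-empty set $\PP\subset\Delta(\Omega)$ of admissible distributions or \emph{priors}, a non-empty compact metric space $A$ of pure actions, and a continuous utility $U:\Delta(A)\times\PP\to\R$. The set $\Delta(A)$ of \emph{actions} has the weak topology. The utility is affine in the action, and $U(\alpha,\PP)$ is compact for every $\alpha$. The true distribution is $\mu\in\PP$.

The \emph{rank} $k$ of the environment is the largest number of affinely independent functions among $\{U(a,\cdot):a\in A\}$. It may be infinite. Since $k\le|A|$, our upper bounds remain valid if $k$ is read as the number of pure actions. When $k$ is finite, we collect $k$ affinely independent payoff functions in a bounded continuous map $u:\PP\to\R^k$. Then
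\begin{equation}\label{e:rank}
U(\beta,\nu)=c(\beta)\cdot u(\nu),\qquad c(\beta)\cdot\mathbf 1=1,
\end{equation}
for a unique affine and continuous map $c:\Delta(A)\to\R^k$. This is immediate for finitely supported $\beta$ and extends to all $\beta$ by continuity.

\paragraph{Information structures}
An information structure is a stochastic map $E$ from $\Omega$ to a finite set of messages. The decision maker observes $E\mu$, so his identified set is $\PP\cap(\mu+\ker E)$. By \citet[Proposition 1]{R26}, the possible kernels are exactly the linear subspaces of $\{x\in\R^\Omega:x\cdot\mathbf 1=0\}$. Given $\mu$, we may therefore identify a structure with a \emph{flat}, meaning an affine subspace $L\subset\aff\Delta(\Omega)$ that contains $\mu$. The structure \emph{conceals} $\dim L$ dimensions. It is \emph{almost fully informative} if $\dim L\le1$ and \emph{uninformative} if $\dim L=|\Omega|-1$.

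\paragraph{The decision maker's problem}
For non-empty $C\subset\PP$ let $V_C(\alpha)=\inf_{\nu\in C}U(\alpha,\nu)$, and abbreviate $V_{\PP\cap L}$ to $V_L$. The \emph{loss} from action $\alpha$ under $L$ is
\[
\ell(\alpha,L)=\max_{\beta\in\Delta(A)}V_L(\beta)-V_L(\alpha).
\]
The flat $L$ \emph{implements} $\alpha$ if the loss is zero.

A \emph{lottery} $\pi$ is a Borel probability on $\PP$ with compact support. Its \emph{size} is the number of priors in its support. We write $U(\beta,\pi)=\int U(\beta,\nu)\,d\pi(\nu)$, and call $\alpha$ a \emph{best response} to $\pi$ if it maximizes $U(\cdot,\pi)$.

\section{Related literature}\label{s:lit}

The closest work is \citet{R26}, which builds on the comparison of experiments by their kernels in \citet{R25}. We take from it the model, the reduction to kernels, and the idea of concealing the direction from the truth to a worst-case prior. The model is a prior-free counterpart of Bayesian persuasion \citep{KG}. \citet{KP} design coarse feedback for maxmin players in games, and \citet{G} studies coordination mechanisms with partially specified probabilities. Our appendix on regret uses the criterion applied to partially identified treatment choice by \citet{M}.

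Outside Rosenthal's hypotheses, the worst-case prior must be replaced by a lottery. That a small lottery suffices is a classical consequence of the theorems of Carath\'eodory and Helly \citep{BKS,DKS}, and we claim no novelty for Lemma \ref{l:lot}, which records it. \citet{A} and \citet{LY} obtain sparse strategies with a small additive error by sampling. The error in our Theorem \ref{t:manip} is multiplicative and does not depend on the range of payoffs.

The step from $k$ to $k-1$ resembles the refinement of Carath\'eodory's theorem for connected sets \citep{F}. That refinement does not apply here, because the set of worst-case priors need not be connected. Our proof instead varies the flat, and with it the worst cases.

\section{Manipulability}\label{s:manip}

An environment is \emph{manipulable} if every action is implementable under every $\mu\in\PP$, and \emph{strongly manipulable} if almost fully informative structures suffice. To measure the distance from these properties, define
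\[
\Gamma=\max_\beta V_\PP(\beta)-\inf_\alpha V_\PP(\alpha),\qquad
\varepsilon_d=\sup_{\alpha,\mu}\ \inf\{\ell(\alpha,L):\mu\in L,\ \dim L\le d\}.
\]
Thus $\Gamma$ is the spread of worst-case payoffs. The number $\varepsilon_d$ is the loss that the decision maker must tolerate if the researcher is always to get her way while concealing at most $d$ dimensions.

\begin{thm}\label{t:manip}
Let the environment have finite rank $k$.
\begin{enumerate}
\item[(i)] For every $d\ge1$, we have $\Gamma\le\varepsilon_d\le\max\{1,k/d\}\,\Gamma$.
\item[(ii)] For every $\mu$ there is an almost fully informative structure under which every action has loss at most $k\Gamma$.
\item[(iii)] For all $1\le d<k$, the factor $k/d$ in (i) cannot be lowered. This remains so if $\PP$ is required to be compact and convex, and also if $\PP$ is required to be finite and $U$ to have the expected utility form.
\end{enumerate}
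\end{thm}

Manipulability forces $\Gamma=0$ by (i), and $\Gamma=0$ gives strong manipulability by (ii). This recovers Rosenthal's equivalence for finite rank. The theorem also shows that the two notions separate once $\Gamma>0$. Unrestricted concealment needs a tolerance of exactly $\Gamma$, while concealment of one dimension can need almost $k$ times as much.

The structures above depend on $\mu$. Rosenthal points out that his theorem does not supply one almost fully informative structure that works for all $\mu$, which is what a researcher bound by a preregistered plan would need. Say that $E$ implements $\alpha$ \emph{uniformly} if it does so under every $\mu\in\PP$.

Suppose that $\PP=\Delta(\Omega)$ and that $U$ is affine in the prior. Call a set of states $S$ \emph{balanced for $\alpha$} if $U(\alpha,\delta_\omega)$ is constant over $\omega\in S$ and $\alpha$ is a best response to some prior concentrated on $S$. Let $N(\alpha)$ be the largest number of pairwise disjoint balanced sets.

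\begin{prop}\label{p:fixed}
Let $\PP=\Delta(\Omega)$ and let $U$ be affine in the prior. Action $\alpha$ is uniformly implementable if and only if it maximizes $V_\PP$. In that case the least number of dimensions concealed by a structure that implements it uniformly is $|\Omega|-N(\alpha)$, and a partition of the states attains this number.
\end{prop}

In these environments, a fixed almost fully informative structure implements a maximizer $\alpha$ of $V_\PP$ exactly when $N(\alpha)\ge|\Omega|-1$.

\section{Treatment effects}\label{s:te}

In the \emph{treatment-effects model} of \citet{R26}, there are finite sets of outcomes $\mathcal Y\subset\R$, treatments $\mathcal T$, and covariate values $\mathcal X$, with $|\mathcal Y|\ge2$ and $k=|\mathcal T|\ge2$. The primitives are
\[
\Omega=\mathcal Y\times\mathcal T\times\mathcal X,\qquad A=\mathcal T,\qquad
U(a,\nu)=\sum_{x:\,\nu(x)>0}\nu(x)\,\mathbb E_\nu[Y\mid T=a,X=x].
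\]
The admissible priors are those of the form $\Phi(y\mid t,x)P(t\mid x)\lambda(x)$. The distributions $\Phi$ and $\lambda$ are unrestricted, and $P$ belongs to a given non-empty set of assignment mechanisms with strictly positive probabilities. Rosenthal shows that every such model is strongly manipulable. Fixing the structure in advance changes the amount of concealment considerably.

\begin{prop}\label{p:te}
In every treatment-effects model and for every treatment $a$, the least number of dimensions concealed by a structure that implements $a$ uniformly is
\[
(k-1)\,|\mathcal X|\,(|\mathcal Y|-1).
\]
\end{prop}

This is the number concealed by withholding the outcomes in all other arms. It equals one only with two treatments, two outcomes, and no covariates.

\section{Non-manipulable environments}\label{s:non}

Fix $\mu$. For a lottery $\pi$, let $L(\pi)=\aff(\{\mu\}\cup\supp\pi)$. This is the smallest flat under which every prior in the lottery is consistent with the data.

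\begin{thm}\label{t:char}
In every environment and for every action $\alpha$,
\begin{equation}\label{e:loss}
\inf_{L}\ell(\alpha,L)=\inf_{\dim L\le k}\ell(\alpha,L)
=\inf_\pi\Big[\max_\beta U(\beta,\pi)-V_{L(\pi)}(\alpha)\Big],
\end{equation}
where $\pi$ ranges over finitely supported lotteries of size at most $k$. If $\PP$ is compact, then (i)--(iii) below are equivalent.
\begin{enumerate}
\item[(i)] Some information structure implements $\alpha$ under $\mu$.
\item[(ii)] There is a lottery $\pi$ of size at most $k$ such that
\begin{enumerate}
\item[(a)] $\alpha$ is a best response to $\pi$; and
\item[(b)] every prior in $\supp\pi$ minimizes $U(\alpha,\cdot)$ on $\PP\cap L(\pi)$.
\end{enumerate}
\item[(iii)] Some structure concealing at most $k$ dimensions implements $\alpha$ under $\mu$.
\end{enumerate}
\end{thm}

If $k$ is infinite, the bounds by $k$ impose no restriction. Rosenthal's Theorem 2 says that a lottery of size one suffices under the following three hypotheses.

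\begin{assumption}[Expected utility]\label{as:eu}
Each $U(\alpha,\cdot)$ is the restriction to $\PP$ of an affine function.
\end{assumption}
\begin{assumption}\label{as:cpt}
The set $\PP$ is compact.
\end{assumption}
\begin{assumption}\label{as:cvx}
The set $\PP$ is convex.
\end{assumption}

Our main result determines what each hypothesis contributes. The \emph{concealment number} of a class of environments is the least $d$ such that, in every environment of the class and under every $\mu$, every implementable action is implemented by a structure concealing at most $d$ dimensions.

\begin{thm}\label{t:main}
Let $k\ge2$ and $n\ge1$ be integers. Consider the environments with rank at most $k$ and at most $n+1$ states that satisfy a given subset of Assumptions \ref{as:eu}--\ref{as:cvx}. Their concealment number is as follows.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clc}
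 & Assumptions imposed & Concealment number\\ \hline
(i) & expected utility, compact, convex & $1$\\
(ii) & expected utility, convex & $\min\{2,n\}$\\
(iii) & compact, convex & $\min\{k-1,n\}$\\
(iv) & compact, with or without expected utility & $\min\{k,n\}$\\
(v) & expected utility only, convex only, or none & $n$
\end{tabular}
\end{center}
\end{thm}

Row (i) is Rosenthal's theorem. Row (iii) shows that it survives the removal of expected utility when $k=2$, and that it fails whenever $k\ge3$ and $n\ge2$. In row (v), even with two pure actions, the uninformative structure can be the only one that works. So the equivalence in Theorem \ref{t:char} does not extend to all environments, although (\ref{e:loss}) does. The table is unchanged if only pure actions are to be implemented, because adding a mixture to $A$ as a new pure action does not change the rank.

Row (iii) applies to mandatory disclosure. Take a treatment-effects model in which the admissible assignment mechanisms are those whose probabilities are all at least $\eta\in(0,1/k)$. Allow a state-independent cost for each treatment. A regulator fixes a structure $E_0$, and $E$ \emph{complies} if $\ker E\subset\ker E_0$.

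\begin{prop}\label{p:mandate}
Every action implemented by a compliant structure is implemented by a compliant structure concealing at most $k-1$ dimensions. For every $k$ and $\eta$ this bound is attained in a model with a binary outcome, no covariates, and no costs.
\end{prop}

Finally, we identify further cases in which one dimension suffices for any number of actions. Under expected utility and compactness, we obtain the exact replacement for convexity.

\begin{prop}\label{p:one}
Let $\PP$ be compact.
\begin{enumerate}
\item[(i)] If $\PP$ is convex and each $U(\alpha,\cdot)$ is quasiconvex, then every implementable action is implemented by an almost fully informative structure.
\item[(ii)] The same conclusion holds for all $\mu\in\PP$ and all $(A,U)$ satisfying Assumption \ref{as:eu} if and only if $\PP$ contains the relative boundary of $\conv\PP$.
\end{enumerate}
\end{prop}

Part (i) covers expected utility plus a continuous convex penalty on priors, as in the variational preferences of \citet{MMR}.

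\section{Discussion and conclusions}\label{s:disc}

When the admissible set is compact, the amount that a researcher must conceal is bounded by the number of actions, however rich the data are. When it is also convex, a binary decision can be steered by withholding one statistic if it can be steered at all. Preregistration has a different effect. In treatment-effects models it makes the required concealment grow with the numbers of outcomes and covariate values.

The results have three limits. As in Rosenthal's theorems, ties are resolved in the researcher's favor. Theorem \ref{t:manip} assumes finite rank, whereas his result for $\Gamma=0$ does not; part (iii) shows that no bound proportional to $\Gamma$ holds uniformly in the rank. Finally, our formulas for uniform implementation cover two classes of environments, and we have none for a general admissible set.

\appendix

\section{Technical material, Section \ref{s:manip}}\label{a:manip}

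We use the minimax theorem of \citet{S} in the following form. Let $X$ be a compact convex set and $Y$ a convex set in topological vector spaces. Let $F:X\times Y\to\R$ be separately continuous, quasiconcave in $x$, and quasiconvex in $y$. Then $\max_x\inf_yF=\inf_y\max_xF$.

\begin{lem}\label{l:lot}
Let $C\subset\PP$ be non-empty.
\begin{enumerate}
\item[(a)] We have $\max_\beta V_C(\beta)=\inf_\pi\max_\beta U(\beta,\pi)$, where $\pi$ ranges over finitely supported lotteries on $C$ of size at most $k$.
\item[(b)] If $C$ is compact, then $\alpha$ maximizes $V_C$ if and only if it is a best response to a lottery supported on the minimizers of $U(\alpha,\cdot)$ in $C$. The lottery can be taken to have size at most $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Sion's theorem, applied to finitely supported lotteries with the total variation norm, gives the equality without the size bound. Suppose $k$ is finite. Given $\pi$, let $x$ be the mean of $u$ under $\pi$ and let $Q=\conv u(\supp\pi)$. Take the largest $t\ge0$ with $x-t\mathbf 1\in Q$. This point is on the boundary of the polytope $Q$ in $\R^k$, so it lies in a face of dimension at most $k-1$. By Carath\'eodory's theorem it is the mean of $u$ under a lottery $\pi'$ on at most $k$ points of $\supp\pi$. By (\ref{e:rank}), $U(\beta,\pi')=U(\beta,\pi)-t$ for all $\beta$.

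(b) Given such a lottery, $V_C(\beta)\le U(\beta,\pi)\le U(\alpha,\pi)=V_C(\alpha)$ for all $\beta$. Conversely, let $\alpha$ maximize $V_C$. Sion's theorem on $\Delta(A)\times\Delta(C)$ and compactness of $\Delta(C)$ give a lottery $\pi$ with
\[
V_C(\alpha)\le U(\alpha,\pi)\le\max_\beta U(\beta,\pi)=V_C(\alpha).
\]
So $\alpha$ is a best response to $\pi$, and $\pi$ is supported on the compact set $M$ of minimizers. If $k$ is finite, $u(M)$ lies in the hyperplane $\{x:c(\alpha)\cdot x=V_C(\alpha)\}$. Carath\'eodory's theorem gives a lottery on at most $k$ points of $M$ with the same mean of $u$, and hence the same payoffs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:manip}]
The utility is bounded by (\ref{e:rank}). Subtract a constant so that $\inf_\alpha V_\PP(\alpha)=0$. Then $U\ge0$ and $\max V_\PP=\Gamma$.

(i) Given $\alpha$, let $\mu$ minimize $U(\alpha,\cdot)$ on $\PP$. Every flat through $\mu$ has $V_L(\alpha)=V_\PP(\alpha)$ and $V_L\ge V_\PP$, so
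\begin{equation}\label{e:floor}
\ell(\alpha,L)\ge\max_\beta V_\PP(\beta)-V_\PP(\alpha).
\end{equation}
Taking the supremum over $\alpha$ gives $\varepsilon_d\ge\Gamma$.

For $\eta>0$, Lemma \ref{l:lot}(a) gives a lottery $\pi$ of size at most $k$ with $U(\cdot,\pi)\le\Gamma+\eta$. Let $\pi'$ be $\pi$ conditioned on its $d$ most likely priors, or $\pi$ itself if it has fewer. These priors have mass at least $\min\{1,d/k\}$. Since $U\ge0$, for every $\mu$ and $\beta$,
\[
0\le V_{L(\pi')}(\beta)\le U(\beta,\pi')\le\max\{1,k/d\}(\Gamma+\eta).
\]
As $\dim L(\pi')\le d$ and $\eta$ is arbitrary, the upper bound follows.

(ii) If $k=1$, all losses are zero. Otherwise $B=c(\Delta(A))$ is a compact convex set of dimension $k-1$. By the Minkowski--Radon inequality \citep{BF}, its centroid $z$ satisfies $z-(b-z)/(k-1)\in B$ for every $b\in B$. Choose an action $\beta^\circ$ with $c(\beta^\circ)=z$, and let $\nu^*$ minimize $U(\beta^\circ,\cdot)$ on $\PP$. Every element of $B$ has a non-negative inner product with $u(\nu^*)$. Therefore
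\[
b\cdot u(\nu^*)\le k\,z\cdot u(\nu^*)=kV_\PP(\beta^\circ)\le k\Gamma\qquad\text{for all }b\in B.
\]
The flat $L=\aff\{\mu,\nu^*\}$ thus has $0\le V_L\le k\Gamma$.

(iii) Let $\Omega=\{0,\dots,k\}$ and $A=\{1,\dots,k\}$. Fix $\eta\in(0,1)$, put $R=2k/\eta$, and define
\[
U(a,\nu)=k\nu_a+R\nu_0\mathbf 1\{a\ne1\}+R\big(1-\max_i\nu_i\big).
\]
Let $\PP$ be either $\Delta(\Omega)$ or its set of vertices. In the second case the last term vanishes and $U$ has the expected utility form. The rank is $k$. We have $U\ge0$ and $U(1,\delta_0)=0$. The uniform action guarantees 1, and $V_\PP(\beta)\le k\min_a\beta_a\le1$ for all $\beta$. So $\Gamma=1$.

Let $\mu=\delta_0$ and $\dim L\le d$. Let $S$ be the set of $i\ge1$ for which some $\nu\in\PP\cap L$ has $\nu_i>1/2$, and choose one such prior for each $i\in S$. Together with $\delta_0$, and restricted to the coordinates $S\cup\{0\}$, they form a strictly diagonally dominant matrix. They are therefore linearly independent, and $|S|\le d$. Enlarge $S$ to a subset of $A$ with exactly $d$ elements.

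Let $\beta$ play action 2 with probability $\eta$ and a uniform element of $S$ otherwise. Put $\theta=(1-\eta)k/d\le R/2$. Then $U(\beta,\delta_i)\ge\theta$ for every $i\in S\cup\{0\}$. Consider $\nu\in\PP\cap L$. If some $\nu_i>1/2$, then $i\in S\cup\{0\}$ and $U(\beta,\nu)\ge\nu_i\theta+(1-\nu_i)R\ge\theta$. Otherwise $U(\beta,\nu)\ge R/2\ge\theta$. Action 1 guarantees zero, so its loss is at least $\theta$. Thus $\varepsilon_d\ge(1-\eta)(k/d)\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fixed}]
By (\ref{e:floor}), a uniformly implementable action maximizes $V_\PP$. Write $f(\omega)=U(\alpha,\delta_\omega)$.

Suppose $E$ implements $\alpha$ uniformly. For each $\omega$, apply Lemma \ref{l:lot}(b) to the identified set at $\mu=\delta_\omega$, and let $\nu^\omega$ be the mean of the resulting lottery. Then $\nu^\omega-\delta_\omega\in\ker E$, we have $\nu^\omega\cdot f\le f(\omega)$, and $\alpha$ is a best response to $\nu^\omega$.

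Let $Q$ be the stochastic matrix with rows $\nu^\omega$, and let $r$ be the number of recurrent classes of this Markov chain. The space of invariant measures has dimension $r$, so
\[
\dim\ker E\ge\operatorname{rank}(Q-I)=|\Omega|-r.
\]
Within a recurrent class, consider the states at which $f$ is smallest. Because $Qf\le f$, the chain cannot leave this set, so it is the whole class. Each $\nu^\omega$ with $\omega$ in the class is concentrated on the class. Hence every recurrent class is balanced, and $r\le N(\alpha)$.

Conversely, let $\alpha$ maximize $V_\PP$. By Lemma \ref{l:lot}(b), the set $S^*$ of minimizers of $f$ is balanced. Take disjoint balanced sets $S_1,\dots,S_N$ with $N=N(\alpha)$, and priors $\sigma_j$ on $S_j$ to which $\alpha$ is a best response. By maximality one of the sets, say $S_1$, meets $S^*$, and so it lies in $S^*$. Add all uncovered states to $S_1$ to obtain a partition $S_1',\dots,S_N'$.

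The structure that reports the cell conceals $|\Omega|-N$ dimensions. For any $\mu$, the prior $\sum_j\mu(S_j')\sigma_j$ is in the identified set. It minimizes $U(\alpha,\cdot)$ there, because $\sigma_j$ is concentrated on minimizers of $f$ in $S_j'$. Moreover, $\alpha$ is a best response to it. By Lemma \ref{l:lot}(b), $\alpha$ is implemented.
\end{proof}

\section{Technical material, Section \ref{s:te}}\label{a:te}

\begin{proof}[Proof of Proposition \ref{p:te}]
Shift the outcomes so that $\min\mathcal Y=0$. Let $J=\{(y,t,x):y>0,\ t\ne a\}$. The claimed number is $|J|$.

The structure that reports $(T,X)$ always, and $Y$ only when $T=a$, conceals $|J|$ dimensions. It identifies $U(a,\mu)\ge0$. The identified set contains the prior obtained from $\mu$ by setting all outcomes in the other arms to zero, as in \citet[Section 6]{R26}. At that prior every other treatment pays zero. So $a$ is implemented under every $\mu$.

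Now let $E$ implement $a$ uniformly. Fix an admissible $P$ and a $\lambda$ with full support. Consider the priors $\mu$ with these components under which all outcomes in arm $a$ are zero. Their restrictions $\mu|_J$ form a set with non-empty interior in $\R^J$.

Under any such $\mu$, action $a$ guarantees zero. Since $a$ is optimal, the uniform action also guarantees zero. So the identified set contains priors $\nu^i$ with $U(b,\nu^i)\to0$ for all $b$. As $U(b,\nu)\ge\sum_{y,x}y\,\nu(y,b,x)$, we get $\nu^i|_J\to0$. Thus $\mu|_J=\lim_i(\mu-\nu^i)|_J$ belongs to the projection of $\ker E$ on $\R^J$, which is a closed subspace. That projection is therefore all of $\R^J$, and $\dim\ker E\ge|J|$.
\end{proof}

\section{Technical material, Section \ref{s:non}}\label{a:non}

\begin{proof}[Proof of Theorem \ref{t:char}]
For a lottery $\pi$ of size at most $k$, we have $\dim L(\pi)\le k$ and $V_{L(\pi)}\le U(\cdot,\pi)$. Hence the three terms of (\ref{e:loss}) are in non-decreasing order. Conversely, fix $L$ and $\eta>0$. Lemma \ref{l:lot}(a) gives a finitely supported $\pi$ on $\PP\cap L$, of size at most $k$, with $\max_\beta U(\beta,\pi)\le\max V_L+\eta$. Since $L(\pi)\subset L$, we have $V_{L(\pi)}(\alpha)\ge V_L(\alpha)$. So the bracket is at most $\ell(\alpha,L)+\eta$, which proves (\ref{e:loss}).

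Let $\PP$ be compact. If $L$ implements $\alpha$, apply Lemma \ref{l:lot}(b) to $\PP\cap L$. The resulting lottery satisfies (ii) because $L(\pi)\subset L$. If $\pi$ satisfies (ii), the same lemma shows that $L(\pi)$ implements $\alpha$, which gives (iii). Clearly (iii) implies (i).
\end{proof}

The next lemma is the main step for row (iii) of Theorem \ref{t:main}. It uses the Borsuk--Ulam theorem: every continuous odd map from the unit sphere of $\R^k$ to $\R^{k-1}$ has a zero \citep{Mat}.

\begin{lem}\label{l:bu}
Let $k\ge2$ and let $C\subset\R^k$ be a compact convex set containing $e_1,\dots,e_k$. Let $f:C\to\R$ be continuous and minimized at every $e_i$. Let $g:C\to\R^k$ be continuous, with $g(x)\cdot\mathbf 1=1$ for all $x$ and $g(e_i)=e_i$ for all $i$. Then for every strictly positive probability vector $p$ there is a hyperplane $H$ through the origin that meets $C$ and satisfies
\[
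p\in\conv g\Big(\operatorname*{arg\,min}_{C\cap H}f\Big).
\]
\end{lem}

\begin{proof}
Let $W$ be the set of vectors $w$ of norm one with $\min_iw_i\le0\le\max_iw_i$. It is compact and symmetric. For $w\in W$, the hyperplane $w^\perp$ meets $\conv\{e_1,\dots,e_k\}\subset C$. Let $m(w)$ be the minimum of $f$ on $C\cap w^\perp$, and let $M(w)$ be the set of minimizers. Then $M(-w)=M(w)$, and $e_i\in M(w)$ whenever $w_i=0$.

\emph{Step 1: $M$ has a closed graph.} Let $w^t\to w$ in $W$. It suffices to show that $\limsup_t m(w^t)\le m(w)$. Indeed, any limit of points of $M(w^t)$ then lies in $C\cap w^\perp$ and has value at most $m(w)$.

Suppose first that $w_i>0>w_j$ for some $i,j$, and take $x\in M(w)$. Then $w^t\cdot x\to0$, while $w^t_i$ and $w^t_j$ have opposite signs and are bounded away from zero for large $t$. Mixing $x$ with a vanishing weight on $e_i$ or $e_j$ gives points $y^t\in C\cap(w^t)^\perp$ that converge to $x$. Hence $m(w^t)\le f(y^t)\to m(w)$.

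Otherwise, after a change of sign, $w\ge0$ and $w_j>0$ for some $j$. Since $w^t\in W$, there is an index $i(t)$ with $w^t_{i(t)}\le0$. Since $w\ge0$, these coordinates tend to zero. Mixing $e_{i(t)}$ with a vanishing weight on $e_j$ gives, for large $t$, points $y^t\in C\cap(w^t)^\perp$ with $\|y^t-e_{i(t)}\|\to0$. Hence $m(w^t)\le f(y^t)\to\min_Cf\le m(w)$.

\emph{Step 2: separation.} Suppose that $p\notin\conv g(M(w))$ for every $w\in W$. For each $w$, strictly separate $p$ from this compact convex set, and subtract a multiple of $\mathbf 1$ from the separating vector. This gives $q\in\R^k$ with
\begin{equation}\label{e:sep}
q\cdot p=0,\qquad q\cdot g(x)>0\quad\text{for all }x\in M(w).
\end{equation}
By Step 1 and compactness of $C$, the same $q$ works on a neighborhood of $w$ in $W$. The conditions (\ref{e:sep}) define a convex cone, so a partition of unity yields a continuous map $q:W\to\R^k$ that satisfies them at every $w$. Replacing $q(w)$ by $q(w)+q(-w)$, we may assume that $q$ is even.

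Let $F_i=\{w\in W:q_i(w)\ge0\}$. These sets are closed and symmetric, and they have two further properties.
\begin{enumerate}
\item[(A)] Every $w$ of norm one with $w_i=0$ belongs to $F_i$. Indeed, $w\in W$ and $e_i\in M(w)$, so $q_i(w)=q(w)\cdot g(e_i)>0$. In particular, $F_i$ is non-empty.
\item[(B)] Every $w\in W$ belongs to some but not all of the $F_i$. Indeed, $q(w)$ is non-zero and orthogonal to the strictly positive vector $p$, so it has coordinates of both signs.
\end{enumerate}

\emph{Step 3: contradiction.} On the whole unit sphere, define the continuous odd functions
\[
\psi_i(w)=w_i\operatorname{dist}(w,F_i),\qquad i=1,\dots,k.
\]
Apply the Borsuk--Ulam theorem to $(\psi_1+\psi_2,\dots,\psi_1+\psi_k)$. There are $w$ and $\theta\in\R$ with $\psi(w)=\theta\,(1,-1,\dots,-1)$. If $\theta\ne0$, then $w$ has coordinates of both signs, so $w\in W$, and $w$ lies in no $F_i$. If $\theta=0$, then for each $i$ either $w_i=0$ or $w\in F_i$, so by (A) $w$ lies in every $F_i$. Both cases contradict (B).
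\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, upper bounds]
No flat has dimension above $n$, which gives row (v). Row (iv) follows from Theorem \ref{t:char}. Row (i) is Theorem 2 of \citet{R26}; it also follows from Proposition \ref{p:one}(i), which is proved independently below.

\emph{Row (ii).} Extend $U$ affinely to $\aff\PP$, using barycentric coordinates with respect to an affine basis in $\PP$. The extension is jointly continuous and affine in the action. Let $L$ implement $\alpha$, and let $C=\PP\cap L$. Then $V_C=V_{\bar C}$, where $\bar C$ is the closure. Apply Lemma \ref{l:lot}(b) to $\bar C$ in the environment with admissible set $\bar\PP$, and let $x\in\bar C$ be the mean of the lottery. Then $\max_\beta U(\beta,x)=V_L(\alpha)$.

Take $z$ in the relative interior of $C$ and put $L'=\aff\{\mu,z,x\}\subset L$. By convexity, $(1-t)z+tx\in C$ for $0\le t<1$. Hence, for all $\beta$,
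\[
V_{L'}(\beta)\le U(\beta,x)\le V_L(\alpha)\le V_{L'}(\alpha).
\]
So $L'$ implements $\alpha$, and $\dim L'\le2$.

\emph{Row (iii).} By Theorem \ref{t:char} we may assume that the rank is exactly $k$. Let $\alpha$ be implementable, and let $\pi$ have the least size among lotteries satisfying condition (ii) of that theorem. If $\dim L(\pi)\le k-1$, we are done. Otherwise $\pi$ puts strictly positive weights $p_1,\dots,p_k$ on priors $\nu_1,\dots,\nu_k$, and $\mu,\nu_1,\dots,\nu_k$ are affinely independent.

Identify $L(\pi)$ with $\R^k$ so that $\mu=0$ and $\nu_i=e_i$. Let $C=\PP\cap L(\pi)$ and $f=U(\alpha,\cdot)$, and let $v=\min_Cf=f(\nu_i)$. The vectors $u(\nu_i)$ are affinely independent. Otherwise a lottery on fewer of the $\nu_i$ would have the same mean of $u$ and would also satisfy (ii). So they form an affine basis of the hyperplane $\{x:c(\alpha)\cdot x=v\}$.

For $\nu\in C$, the vector $u(\nu)-(f(\nu)-v)\mathbf 1$ lies in this hyperplane. Let $g(\nu)$ be its barycentric coordinates. Then $g$ satisfies the hypotheses of Lemma \ref{l:bu}, and (\ref{e:rank}) gives
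\begin{equation}\label{e:bary}
U(\beta,\nu)-U(\alpha,\nu)=\sum_ig_i(\nu)\big[U(\beta,\nu_i)-U(\alpha,\nu_i)\big].
\end{equation}
Lemma \ref{l:bu} provides a flat $H\subset L(\pi)$ through $\mu$ of dimension $k-1$, and a lottery $\pi'$ on the minimizers of $f$ in $\PP\cap H$ under which $g$ has mean $p$. Integrating (\ref{e:bary}) gives
\[
U(\beta,\pi')-U(\alpha,\pi')=U(\beta,\pi)-U(\alpha,\pi)\le0\qquad\text{for all }\beta.
\]
By Lemma \ref{l:lot}(b), $H$ implements $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, lower bounds]
In each example below, the uninformative structure implements the stated action and no other structure does.

\emph{Row (i).} Let $\Omega=A=\{1,2\}$, $\PP=\Delta(\Omega)$, $U(a,\nu)=\nu_a$, and $\mu=\delta_1$. The uniform action is optimal with no information but not with full information. This also settles every row when $n=1$, so assume $n\ge2$ from now on.

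\emph{Row (iii).} Let $j=\min\{k,n+1\}$, $\Omega=A=\{1,\dots,j\}$, $\PP=\Delta(\Omega)$, and $\mu=\delta_1$. Let $U(a,\nu)=\varphi(\nu_a)$, where $\varphi$ is continuous and strictly concave with $\varphi(0)=0$ and $\varphi(1)=1$. The uniform action $\alpha$ pays $1/j$ at the vertices and more elsewhere. So on any flat through $\mu$, its worst cases are the vertices in that flat. It is a best response to a lottery on vertices exactly when the lottery is uniform on all $j$ of them. By Lemma \ref{l:lot}(b), $L$ implements $\alpha$ exactly when $\dim L=j-1$.

\emph{Row (iv).} Let $j=\min\{k,n\}$, $\Omega=\{0,\dots,j\}$, $A=\{1,\dots,j\}$, $\PP=\{\delta_0,\dots,\delta_j\}$, and $\mu=\delta_0$. Let $U(a,\nu)=\nu_a+2\nu_0\mathbf 1\{a=1\}$. The uniform action is not optimal if $\PP\cap L=\{\mu\}$. Otherwise its worst cases are the $\delta_i\in L$ with $i\ge1$. As before, it is implemented exactly when $L$ contains all of them, that is, when $\dim L=j$.

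The remaining examples have two pure actions. We identify an action with the probability $s\in[0,1]$ of the second, and the target is $s=0$. In each example,
\[
V_\PP(s)=-s^2/4,\qquad U(0,\mu)=0.
\]
So the uninformative structure implements $s=0$, and $V_L(0)=0$ for every flat. It remains to check that the images $U(s,\PP)$ are compact, and that every proper flat has $V_L(s)>0$ for small $s>0$. We regard a bounded subset of $\R^m$ as a set of priors on $m+1$ states by an injective affine map.

\emph{Row (ii).} In $\R^2$, let $\mu=(-1,0)$, $U(s,x)=x_2-sx_1$, and
\[
\PP=\{\mu\}\cup\big\{x\in[-1,1]\times(0,1]:x_2\ge(\max\{x_1,0\})^2\big\}.
\]
This set is convex. The function $U(s,\cdot)$ attains its maximum at $(-1,1)$. It attains its minimum at $(s/2,s^2/4)$ if $s>0$, and at $\mu$ if $s=0$. So its image is a compact interval. A proper flat meets $\PP$ either in $\{\mu\}$ or in a closed segment from $\mu$ to a point with $x_2>0$. For small $s>0$, the payoff is positive at both ends, so $V_L(s)>0$.

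\emph{Row (v), expected utility only.} In $\R^n$, let $\mu=(-1,0,\dots,0)$, $U(s,x)=x_2-sx_1$, and
\[
\PP=\{\mu\}\cup\{(t,t^2,\dots,t^n):0<t\le1\}.
\]
The payoff is $s$ at $\mu$ and $t^2-st$ on the curve. The images are compact, because the limiting value $0$ as $t\to0$ is attained at $t=s$ if $s>0$, and at $\mu$ if $s=0$. A proper flat contains only finitely many points of the curve. If $s>0$ is smaller than all their parameters, then $V_L(s)>0$.

\emph{Row (v), convex only.} Let $\PP$ be the set of full-support distributions on $\{0,\dots,n\}$. Define
\[
h(\nu)=\min\Big\{2,\ \max_{1\le i\le n}\frac{\nu_i}{\nu_{i-1}}\Big\},\qquad
U(s,\nu)=\begin{cases}h^2-sh& h\le1,\\ (1-s)(2-h)+s(h-1)& h\ge1,\end{cases}
\]
where $h=h(\nu)$. Choose $\mu$ with $h(\mu)=2$. The utility is continuous, and $h$ has range $(0,2]$. The limiting payoff $0$ as $h\to0$ is attained at $h=s$ if $s>0$, and at $h=2$ if $s=0$. So the images are compact.

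A proper flat $L$ lies in $z^\perp$ for some non-zero $z\in\R^{n+1}$. Let $j$ be the first index with $z_j\ne0$. If $\nu\in\PP\cap L$ and $h(\nu)\le1$, then
\[
|z_j|\nu_j\le\sum_{i>j}|z_i|\nu_i\le\|z\|_1\,h(\nu)\,\nu_j.
\]
So on $\PP\cap L$ we have $h\ge\kappa$, where $\kappa=|z_j|/\|z\|_1\in(0,1]$. For $0<s<\kappa$, the payoff is a positive continuous function of $h\in[\kappa,2]$. Hence $V_L(s)>0$. Either example for row (v) also covers the case of no assumptions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mandate}]
The admissible set is the polytope $\PP=\{\nu:\nu(t,x)\ge\eta\nu(x)\text{ for all }t,x\}$. The utility is continuous on it, because the term for $x$ is at most $\nu(x)\max_y|y|$ in absolute value. Let $L_0=\mu+\ker E_0$. Apply row (iii) of Theorem \ref{t:main} to the environment with admissible set $\PP\cap L_0$, and intersect the resulting flat with $L_0$. This gives the required compliant structure.

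For sharpness, let $\rho=1-(k-1)\eta>\eta$. Let $\mu(1,1)=\rho$ and $\mu(0,a)=\eta$ for $a\ne1$. Mandate the $k$ statistics $\nu(0,a)/\eta+\nu(1,a)/\rho$, each of which equals 1 at $\mu$. Then $\PP\cap L_0$ consists of the priors
\[
\nu(1,a)=\rho\lambda_a,\qquad\nu(0,a)=\eta(1-\lambda_a),\qquad\lambda\in\Delta(\{1,\dots,k\}),
\]
and $\mu$ corresponds to $\lambda=e_1$. Treatment $a$ pays $\varphi(\lambda_a)$, where $\varphi(t)=\rho t/(\eta+(\rho-\eta)t)$ is strictly concave. This is an affine copy of the example for row (iii), so the uniform action requires $k-1$ dimensions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one}]
(i) Let $L$ implement $\alpha$. Sion's theorem on $\Delta(A)\times(\PP\cap L)$ and compactness give $\nu\in\PP\cap L$ with $\max_\beta U(\beta,\nu)=V_L(\alpha)$. The point mass at $\nu$ satisfies condition (ii) of Theorem \ref{t:char}, so $\aff\{\mu,\nu\}$ implements $\alpha$.

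(ii) Let $K=\conv\PP$, and suppose that $\PP$ contains the relative boundary of $K$. We claim that $\conv(\PP\cap L)=K\cap L$ for every flat $L$. Take $x\in K\cap L$ with $x\ne\mu$. The line through $\mu$ and $x$ meets $K$ in a segment whose endpoints are on the relative boundary, and hence in $\PP\cap L$. This proves the claim. After extending $U$ affinely, $\PP$ and $K$ therefore give the same function $V_L$ for every flat. Part (i) applied to $K$ gives the conclusion.

Conversely, let $x\notin\PP$ lie on the relative boundary of $K$. There is an affine function $f$ with $f\ge0$ on $K$, $f(x)=0$, and $f(\mu)>0$ for some $\mu\in\PP$. Let action $a$ pay $f(\nu)$. For each state $\omega$, let another action pay $f(\nu)+\nu(\omega)-x(\omega)$. Then $a$ is a best response to a lottery exactly when its mean is $x$.

Some lottery on $\PP$ has mean $x$, and every such lottery is supported on zeros of $f$. By Lemma \ref{l:lot}(b), the uninformative structure implements $a$. If a flat of dimension at most one through $\mu$ did so, it would carry such a lottery, and so it would be the line through $\mu$ and $x$. The only zero of $f$ on this line is $x\notin\PP$, a contradiction.
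\end{proof}

\section{Regret minimization}\label{a:regret}

\citet[Appendix D]{R26} shows that treatment-effects models are not manipulable when the decision maker minimizes maximum regret over mixed actions. Our results describe what can be implemented under that criterion. Let $\PP$ be compact and put
\[
\tilde U(\alpha,\nu)=U(\alpha,\nu)-\max_\beta U(\beta,\nu).
\]
Minimax regret for $U$ is maxmin for $\tilde U$. The utility $\tilde U$ is continuous and affine in the action, and it has the same rank and the same best responses as $U$. It generally violates Assumption \ref{as:eu}. Theorem \ref{t:char} nevertheless applies, and it characterizes the actions that are implementable under regret.

\begin{prop}
If $\PP$ is compact and convex and $2\le k<\infty$, then every action implementable under minimax regret is so implementable by concealing at most $k-1$ dimensions. The bound is attained in every treatment-effects model with a known assignment mechanism.
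\end{prop}

\begin{proof}
The upper bound is row (iii) of Theorem \ref{t:main} applied to $\tilde U$. With a known assignment mechanism, $\PP$ is a polytope and $u(\nu)=(U(a,\nu))_{a\in A}$ is affine. Rescale the outcomes so that $u(\PP)=[0,1]^k$, and choose $\mu$ with $u(\mu)=e_1$. The regret of the uniform action is
\[
\max_au_a(\nu)-\frac1k\sum_au_a(\nu)\le1-\frac1k,
\]
with equality exactly when $u(\nu)\in\{e_1,\dots,e_k\}$. On every flat through $\mu$, the worst cases are therefore the priors at which equality holds. By Lemma \ref{l:lot}(b), the uniform action is implemented exactly when $u(\PP\cap L)$ contains all of $e_1,\dots,e_k$. The uninformative structure has this property. Since $u$ is affine, every flat with this property has dimension at least $k-1$.
\end{proof}

\end{document}
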